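\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\II}{\mathrm{I\hspace{-1pt}I}}
\newcommand{\Hvec}{\mathbf{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\smallskip\noindent}
\DeclareMathOperator{\trace}{tr}
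\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}

\title[The optimal growth condition for stable solitons]{The optimal growth condition for the rigidity of stable mean curvature flow solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Mari and Rigoli classified, under a sign condition, the complete stable mean curvature flow solitons in warped products of constant curvature whose umbilicity tensor $\Phi$ is square integrable for the natural weight. For every nonzero soliton constant, we show that rigidity persists if the weighted integral of $|\Phi|^2$ on balls of radius $R$ is $o(R^3)$, and that in every dimension it fails for $O(R^3)$. We also prove a splitting theorem for stable translators with growth $O(R^4)$. If the warping function is not constant, subexponential growth is enough for rigidity.
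\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Mbar^{m+1}=I\times_h\PP^m$, $m\ge2$, be a warped product with metric $\di t^2+h(t)^2\langle\,,\rangle_\PP$. The conformal field $X=h(t)\partial_t$ is the gradient of a primitive $\bar\eta$ of $h$. We use the notion of soliton due to Al\'ias, de Lira and Rigoli \cite{AdeLR}.

\begin{definition}
An isometric immersion $\psi:M^m\to\Mbar^{m+1}$, with normalized mean curvature vector $\Hvec$, is a mean curvature flow soliton with respect to $X$, with soliton constant $c\in\RR$, if $m\Hvec=cX^\perp$.
\end{definition}

Set $\eta=\bar\eta\circ\psi$. Solitons are the critical points of the volume weighted by $e^{c\eta}$. When $\Mbar$ has constant sectional curvature $\bar\kappa$, the second variation is governed by
\[
L=\Delta+c\langle\nabla\eta,\nabla\,\cdot\,\rangle+|\II|^2+m\bar\kappa-ch',
\]
and $\psi$ is called stable if $\int_M\varphi L\varphi\,e^{c\eta}\le0$ for all $\varphi\in C_c^\infty(M)$. Let $g$ be the metric of $M$ and $\Phi=\II-g\otimes\Hvec$ the umbilicity tensor. We are concerned with the growth of
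\[
E(R)=\int_{B_R}|\Phi|^2e^{c\eta}.
\]
Colombo, Mari and Rigoli \cite{CMR} proved that if $M$ and $\Mbar$ are complete, $\psi$ is stable,
\begin{equation}\label{sign}
ch'(\pi_I\circ\psi)\le m\bar\kappa\qquad\text{on }M,
\end{equation}
and $E$ is \emph{bounded}, then $\psi$ is totally geodesic or a quotient of a grim reaper cylinder. Our purpose is to find how fast $E$ may grow before this conclusion breaks down.

\medskip
\noindent\textbf{Notation and agreements.} Manifolds are connected, $r$ is the intrinsic distance from a fixed point of $M$, and $B_R=\{r<R\}$. If $h$ is constant and $\Mbar$ has constant curvature, then $\Mbar$ is flat, and a soliton with $c\neq0$ is called a \emph{translator}. In this case we rescale the metric so that the parallel field $cX$ has unit length, and we write $z=c\bar\eta$, $\partial_z=cX$. The \emph{lift} of $\psi$ is the immersion of the universal cover of $M$ in $\RR^{m+1}$ given by the developing map.

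\begin{example}
The \emph{grim reaper cylinder} is the translator $\{z=-\log\cos y,\ |y|<\pi/2\}\times\RR^{m-1}$ of $\RR^{m+1}$. It is stable, and $E(R)$ is of order $R^{m-1}$. We reserve the name for this cylinder, whose rulings are orthogonal to $\partial_z$.
\end{example}

Our main result is the following.

\begin{introtheorem}\label{thmA}
Let $\psi:M^m\to\Mbar^{m+1}=I\times_h\PP$ be a complete, stable mean curvature flow soliton with respect to $h(t)\partial_t$, with soliton constant $c\ne0$. Assume that $\Mbar$ has constant sectional curvature $\bar\kappa$, that \eqref{sign} holds, and that
\begin{equation}\label{cubic}
\int_{B_R}|\Phi|^2e^{c\eta}=o(R^3)\qquad\text{as }R\to\infty.
\end{equation}
Then either
\begin{enumerate}
\item $\psi$ is totally geodesic and $X$ is tangent to it, or
\item $h$ is constant, $M$ and $\Mbar$ are flat, and $\psi$ lifts to a grim reaper cylinder.
\end{enumerate}
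For every $m\ge2$, the statement is false with $O(R^3)$ in place of $o(R^3)$.
\end{introtheorem}

The counterexample is the product of a flat torus with the pitchfork of width $\pi$ of Hoffman, Mart\'in and White \cite{HMW}. We determine its growth in Section \ref{sec:pitchfork}.

\begin{remark}
For stable translators in $\RR^{m+1}$, Impera and Rimoldi \cite{IR} obtained rigidity when $|\II|\in L^2(M,e^z)$. Guang \cite{G} allowed $\int_{B_R}|\II|^2e^z=O(R^\alpha)$ with $\alpha<2$, and Tasayco and Zhou \cite{TZ} reached $O(R^2)$ in the mean convex case. These results, like that of \cite{CMR}, rest on linear Liouville theorems of parabolicity type, which stop at quadratic growth up to logarithmic factors (see \cite[Lemma 1]{TZ} and \cite{PRS}). We know of no earlier result with an exponent larger than $2$.
\end{remark}

The rigidity part of Theorem \ref{thmA} is the union of two stronger statements.

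\begin{introtheorem}\label{thmB}
Let $\psi$ satisfy the assumptions of Theorem \ref{thmA}, with the exception of \eqref{cubic}, and suppose that $h$ is not constant. Then either $\psi$ is totally geodesic, or there is $\ep>0$ such that $E(R)\ge e^{\ep R}$ for all large $R$.
\end{introtheorem}

\begin{introtheorem}\label{thmC}
Let $\psi:M^m\to\Mbar^{m+1}$ be a complete, stable translator with $E(R)=O(R^4)$. Then one of the following holds:
\begin{enumerate}
\item $\psi$ is totally geodesic;
\item $\psi$ lifts to a grim reaper cylinder;
\item $\limsup_{R\to\infty}R^{-3}E(R)>0$, and $\psi$ lifts to a product $\Sigma^2\times\RR^{m-2}$, where $\Sigma$ is a non-flat translator of $\RR^3$ that is everywhere transverse to a fixed direction orthogonal to $\partial_z$.
\end{enumerate}
\end{introtheorem}

In Euclidean space the factor $\RR^{m-2}$ contributes to the growth, and we get more.

\begin{introcorollary}\label{corD}
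A complete, stable translator in $\RR^{m+1}$ is a hyperplane or a grim reaper cylinder provided that
\[
E(R)=o(R^3)\ \text{ if }m=2,\qquad E(R)=o(R^4)\ \text{ if }m=3,\qquad E(R)=O(R^4)\ \text{ if }m\ge4.
\]
For $m=2,3$, one cannot replace $o$ with $O$.
\end{introcorollary}

\begin{remark}
Two questions are not settled here. For translators of $\RR^{m+1}$ itself, we expect the optimal condition to be $o(R^{m+1})$, but we prove this only for $m\le3$. Also, we do not treat $c=0$. For $\bar\kappa=0$, this is the classical problem on stable minimal hypersurfaces studied by do Carmo and Peng \cite{dCP}.
\end{remark}

To pass the parabolic threshold, we look for quantities that are constant on a grim reaper cylinder and record its position. Stability shows that their energy grows two powers of $R$ more slowly than $E$. The weighted Laplacian of a translator has a spectral gap, so no power of $R$ is lost in comparing these quantities with constants. This selects a single foliation by grim reaper cylinders, and the associated calibration controls the horizontal components of the Gauss map.

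\section{Stability}

We first collect the basic integral estimates. Throughout the section, $\psi$ is a complete stable soliton in a warped product of constant curvature, and \eqref{sign} holds. Stability is equivalent to the existence of a positive solution of $Lv_0=0$, see \cite{FCS,PRS}. It is therefore inherited by double covers, which change $E$ at most by a factor $2$. Thus we may fix a global unit normal $\nu$, and we regard $\Phi$ as scalar valued. We set
\[
A=\langle\II,\nu\rangle,\qquad H=\trace A,\qquad f=c\eta,\qquad\lambda=ch'(\pi_I\circ\psi),\qquad V=m\bar\kappa-\lambda\ge0.
\]
Note that $H$ is not normalized. All integrals, and the $L^2$ norm $\|\cdot\|$, refer to the measure $\di\mu=e^f\di\mathrm{vol}$. We write $\diver_\mu Z=\diver Z+\langle\nabla f,Z\rangle$ and $\Delta_\mu=\Delta+\nabla_{\nabla f}$, so that $L=\Delta_\mu+|A|^2+V$. A function or section $S$ belongs to the class $\GG_k$ if $\int_{B_R}|S|^2=O(R^k)$.

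The soliton equation reads $H=\langle cX,\nu\rangle$, and $\overline\nabla(cX)=ch'\,\mathrm{Id}$. Together with the Gauss equation, this gives
\begin{equation}\label{basic}
\begin{gathered}
H^2+|\nabla f|^2=c^2h^2,\qquad\nabla H=-A\nabla f,\qquad\Hess f=\lambda g+HA,\\
\Delta_\mu f=m\lambda+c^2h^2,\qquad\Ric-\Hess f=(V-\bar\kappa)g-A^2.
\end{gathered}
\end{equation}
Inserting $\Hess H=-\nabla_{\nabla f}A-\lambda A-HA^2$ in Simons' identity $\Delta A=\Hess H+HA^2-|A|^2A+m\bar\kappa\Phi$, we get
\begin{equation}\label{simons}
\Delta_\mu A=-(\lambda+|A|^2)A+m\bar\kappa\Phi,\qquad L\Phi=2V\Phi.
\end{equation}
By the Codazzi equations, $\diver\Phi=\frac{m-1}m\nabla H$. Hence
\begin{equation}\label{gradH}
|\nabla H|\le C|\nabla\Phi|,\qquad|H||\nabla f|\le C\big(|\nabla\Phi|+|\Phi||\nabla f|\big).
\end{equation}

For a smooth section $S$ of a vector bundle with a metric connection, let $D_S=|\nabla S|^2-|\nabla|S||^2$. This equals $|S|^2|\nabla(S/|S|)|^2$ where $S\ne0$, and it vanishes almost everywhere on $\{S=0\}$. The next lemma is standard, cf.\ \cite{SSY,PRS}.

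\begin{lemma}\label{lem:basic}
Let $\varphi\in\Lip_c(M)$.
\begin{itemize}
\item[(i)] $\int\varphi^2\big(\langle S,LS\rangle+D_S\big)\le\int|\nabla\varphi|^2|S|^2$.
\item[(ii)] If $LS=0$, and $v_0>0$ solves $Lv_0=0$ near the support of $\varphi$, then
\[
\int\varphi^2v_0^2|\nabla(S/v_0)|^2\le4\int|\nabla\varphi|^2|S|^2.
\]
\end{itemize}
If $S\in\GG_2$, the right-hand sides tend to zero along a sequence of cut-off functions converging to $1$.
\end{lemma}

\begin{proof}
For (i), use $\varphi|S|$ in the stability inequality and integrate the cross term by parts. For (ii), multiply $\diver_\mu(v_0^2\nabla(S/v_0))=0$ by $\varphi^2S/v_0$ and use the Cauchy--Schwarz inequality. For the last claim, take $\varphi=\min\{1,(2-\log r/\log R)_+\}$ and let $R\to\infty$.
\end{proof}

We also need an estimate in the spirit of Schoen, Simon and Yau \cite{SSY}.

\begin{lemma}\label{lem:SSY}
If $\varphi\in\Lip_c(M)$ and $|c|h\le\Lambda$ on its support, then
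\[
\int\varphi^2|\nabla\Phi|^2\le C(m,\Lambda)\int(\varphi^2+|\nabla\varphi|^2)|\Phi|^2.
\]
\end{lemma}

\begin{proof}
Let $u=|\Phi|$ and, where $u>0$, let $\hat\Phi=\Phi/u$. The Codazzi equations give
\[
u_i\hat\Phi_{jk}-u_j\hat\Phi_{ik}=O\big(\sqrt{D_\Phi}+|\nabla H|\big).
\]
The trace in $j,k$ of the left-hand side is $-\hat\Phi\nabla u$, and its contraction with $\hat\Phi_{jk}$ is $\nabla u-\hat\Phi^2\nabla u$. Thus $|\nabla u|^2\le C(D_\Phi+|\nabla H|^2)$. Since $|\nabla H|\le\Lambda|A|$ and $|A|^2\le u^2+\Lambda^2$, on $\{u>1\}$ we have $|\nabla u|^2\le C(D_\Phi+u^2)$. Moreover, $\int\varphi^2D_\Phi\le\int|\nabla\varphi|^2u^2$ by \eqref{simons} and Lemma \ref{lem:basic}. The stability inequality for $\varphi(u-1)_+$, and $u^4\le4u^2+4|A|^2(u-1)_+^2$, now give
\[
\int\varphi^2u^4\le C\int(\varphi^2+|\nabla\varphi|^2)u^2.
\]
Finally, multiplying $L\Phi=2V\Phi$ by $\varphi^2\Phi$, we obtain $\int\varphi^2|\nabla\Phi|^2\le2\int\varphi^2|A|^2u^2+4\int|\nabla\varphi|^2u^2$.
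\end{proof}

\section{Non-constant warping functions}

This section is devoted to Theorem \ref{thmB}. The difficulty is that $V$ need not be bounded away from zero.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $\Phi\equiv0$, so that $H$ is constant. We argue as in \cite{CMR}. If $H\ne0$, then $f$ is constant by \eqref{basic}, and $\lambda=-H^2/m$ by \eqref{simons}. So $M$ has constant curvature $\bar\kappa+H^2/m^2=V/m\ge0$, and the bottom of the spectrum of its Laplacian is zero. Since $L-\Delta$ is a positive constant, this contradicts stability. Hence $\psi$ is totally geodesic.

From now on, $u=|\Phi|\not\equiv0$. Call a function $F\ge0$ \emph{negligible} if there are $C,\gamma>0$ such that
\[
\int_{B_R}F\le C\ell^{-\gamma}E(R+\ell)\qquad\text{for all }R>0,\ \ell\ge C,
\]
and \emph{moderate} if this holds with $\gamma=0$. The geometric mean of a moderate function and a negligible one is negligible. If $0\le F\le\diver_\mu Z+F'$, with $|Z|$ moderate and $F'$ negligible, then $F$ is negligible, as one sees by integrating against a cut-off function with gradient $O(1/\ell)$.

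It is enough to prove that $u^2$ is negligible. Indeed, in that case $E(R+\ell)\ge2E(R)$ for a fixed $\ell$ and all $R$. By Lemma \ref{lem:basic}(i), $Vu^2$ is negligible. If $\bar\kappa=0$, then $h'$ is a nonzero constant, so $V$ is a positive constant and we are done. Assume $\bar\kappa\ne0$. Since $h''=-\bar\kappa h$, the quantity $\kappa=(h')^2+\bar\kappa h^2$ is constant, and \eqref{basic} yields
\begin{equation}\label{eqV}
\nabla V=\bar\kappa\nabla f,\qquad\bar\kappa c^2h^2=c^2\kappa-(m\bar\kappa-V)^2,\qquad\Delta_\mu V=c^2\kappa+(m\bar\kappa-V)V.
\end{equation}
In particular, $h$, $H$, $\nabla V$ and $\Delta_\mu V$ are bounded on $\{V\le2\}$. Fix $\sigma\in(0,1/2]$, and a smooth function $\chi=\chi(V)\in[0,1]$ equal to $1$ for $V\le\sigma/2$ and to $0$ for $V\ge\sigma$. It remains to show that $\chi^2u^2$ is negligible.

\step{1}{$\chi^2u^2|\nabla V|^2$ is negligible, and the theorem holds if $\kappa\ne0$.}
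Apply Lemma \ref{lem:SSY} to the product of a cut-off function in $r$ and a cut-off function in $V$, the latter supported in $[0,2]$ or in $[\sigma/4,2]$. We find that
\begin{equation}\label{modneg}
1_{\{V\le1\}}|\nabla\Phi|^2\ \text{ is moderate},\qquad1_{\{\sigma/2\le V\le1\}}|\nabla\Phi|^2\ \text{ is negligible}.
\end{equation}
The two claims follow, in this order, from
\begin{align*}
\diver_\mu(\chi^2Vu^2\nabla V)&=\chi^2u^2|\nabla V|^2+O\big(Vu^2+\chi Vu|\nabla\Phi|\big),\\
\diver_\mu(\chi^2u^2\nabla V)&=c^2\kappa\,\chi^2u^2+O\big(Vu^2+\chi^2u|\nabla V||\nabla\Phi|\big).
\end{align*}

\step{2}{the theorem holds if $\kappa=0$.}
Now $\bar\kappa<0$, and we rescale so that $\bar\kappa=-1$. Then $\nabla f=-\nabla V$, and
\[
\begin{gathered}
\Delta_\mu V=-(m+V)V,\qquad\Hess V=(m+V)g-HA,\\
\nabla H=A\nabla V,\qquad H^2+|\nabla V|^2=(m+V)^2.
\end{gathered}
\]
If $V$ had a zero, it would vanish identically by the maximum principle, and $\psi$ would be totally umbilical. So $\xi=\nabla\log V$ is well defined, and
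\[
\diver_\mu\xi=-|\xi|^2-m-V,\qquad\diver\xi=-(1-V)|\xi|^2-m-V.
\]
Put $Q=V|\nabla\xi|$. The first identity, \eqref{basic} and the weighted Bochner formula give
\begin{equation}\label{bochner}
\tfrac12\diver_\mu\big(V^2\nabla|\xi|^2\big)=Q^2+|\nabla V|^2-|\nabla H|^2.
\end{equation}
The second gives $V(1+|\xi|^2)\le CQ$ on $\{V\le\sigma\}$. Here and until the end of the proof, $C$ depends only on $m$. The traceless part of $\Hess V=V(\nabla\xi+\xi\otimes\xi)$ is $-H\Phi$. Hence, on $\{V\le\sigma\}$,
\[
|\nabla V|\le CQ,\qquad|\nabla V|^2\le C\sigma Q,\qquad|H|u\le CQ.
\]
Using $|\nabla H|\le(|H|/m+u)|\nabla V|$ and $|H|/m\le1+\sigma$, on the same set we deduce
\begin{equation}\label{absorb}
\begin{aligned}
|\nabla H|^2-|\nabla V|^2&\le C\sigma Q^2+C\sigma^{-1}u^2|\nabla V|^2,\\
|\nabla H|^2|\nabla V|^2&\le C\sigma^2H^2Q^2+Cu^2|\nabla V|^2.
\end{aligned}
\end{equation}
Multiplying \eqref{bochner} by $\phi^2$, with $\phi\in\Lip_c(M)$, we obtain
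\[
\int\phi^2Q^2\le2\int\phi^2\big(|\nabla H|^2-|\nabla V|^2\big)+4\int|\nabla\phi|^2|\nabla V|^2.
\]
Take $\phi=\varphi\chi H$, and choose $\sigma$ so small that the terms of \eqref{absorb} containing $Q$ can be absorbed. Estimating $|H||\nabla V|$ by \eqref{gradH}, we get
\[
\int\varphi^2\chi^2H^2Q^2\le\frac C\sigma\int\varphi^2\chi^2u^2|\nabla V|^2+C\int|\nabla(\varphi\chi)|^2\big(|\nabla\Phi|^2+u^2\big).
\]
By Step 1 and \eqref{modneg}, $\chi^2H^2Q^2$ is negligible, and therefore so is $\chi^2H^4u^2$. Since $1\le C(H^4+|\nabla V|^2)$ on $\{V\le\sigma\}$, the function $\chi^2u^2$ is negligible.
\end{proof}

\section{Translators}

We turn to Theorem \ref{thmC}. Here $\psi$ is a complete stable translator, so $f=z$ and $\lambda=V=0$. Formulas \eqref{basic} and \eqref{simons} become
\begin{equation}\label{trans}
H^2+|\nabla z|^2=1,\quad\nabla H=-A\nabla z,\quad\Hess z=HA,\quad\Delta_\mu z=1,\quad LA=0.
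\end{equation}
Moreover, $\Delta\nu=-\nabla H-|A|^2\nu$ shows that $L\nu=0$ in the flat bundle $\psi^*T\Mbar$. From $\Delta_\mu z=1$ we get $\int\phi^2=-2\int\phi\langle\nabla\phi,\nabla z\rangle$, whence the well-known inequality
\begin{equation}\label{gap}
\|\phi\|\le2\|\langle\nabla\phi,\nabla z\rangle\|\le2\|\nabla\phi\|\qquad\text{for }\phi\in\Lip_c(M).
\end{equation}
It implies that $\mu(B_R)$ grows at least exponentially, and therefore
\begin{equation}\label{inf}
\inf_M|S|=0\qquad\text{whenever $S\in\GG_k$ for some $k$.}
\end{equation}
Apply the first inequality in \eqref{gap} to the product of $H$ and a cut-off function. By \eqref{gradH} and Lemma \ref{lem:SSY},
\begin{equation}\label{AvsPhi}
\int_{B_R}|A|^2\le CE(R+2).
\end{equation}

Let $a=|A|$ and $D=D_A$. Let $q$ be the distance of $A$ from the symmetric tensors of rank at most one, so that $q^2=a^2-\max_i\kappa_i^2$, where the $\kappa_i$ are the principal curvatures. Where $a>0$, set
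\[
\hat A=A/a,\qquad s=\big(|\nabla z|^2-|\hat A\nabla z|^2\big)^{1/2}\in[0,1],
\]
and let $s=0$ elsewhere. The quantity
\[
\Theta=\sqrt D+(1+a)q+as^2
\]
vanishes on the grim reaper cylinder. By the Gauss equation, the curvature tensor of $M$, and with it $\Ric=HA-A^2$, is $O(aq)$. Also,
\begin{equation}\label{alarge}
a\le|H|+Cq\le1+Cq.
\end{equation}
Pointwise inequalities below are meant almost everywhere. It is enough to check them on $\{a>0\}$, since $\nabla A=0$ almost everywhere on the complement.

\begin{proposition}\label{prop:Theta}
For each $\varphi\in\Lip_c(M)$, we have $\int\varphi^2\Theta^2\le C(m)\int|\nabla\varphi|^2a^2$. Furthermore, the section
\[
G=HA+\nabla H\otimes\nu+\nu\otimes\nabla H+(1-H^2)\,\nu\otimes\nu
\]
of the flat bundle $\mathrm{Sym}^2(\psi^*T\Mbar)$ satisfies $|\nabla G|\le C(m)\Theta$.
\end{proposition}

\begin{proof}
The bound for $\int\varphi^2D$ is Lemma \ref{lem:basic}(i). Since $A_{jk,i}=a_i\hat A_{jk}+O(\sqrt D)$, the Codazzi equations give
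\begin{equation}\label{codazzi}
a_i\hat A_{jk}-a_j\hat A_{ik}=O(\sqrt D).
\end{equation}
The squared norm of the left-hand side is $2(|\nabla a|^2-|\hat A\nabla a|^2)\ge2(q/a)^2|\nabla a|^2$. As $q/a$ is a $1$-Lipschitz function of $\hat A$, we get $|\nabla q|\le C\sqrt D$. Stability and \eqref{gap} then yield
\[
\int(1+a^2)\varphi^2q^2\le5\int|\nabla(\varphi q)|^2\le C\int|\nabla\varphi|^2a^2.
\]

To deal with $s$, consider $\Xi_{ijk}=z_i\hat A_{jk}-z_j\hat A_{ik}$, for which $|\Xi|^2=2s^2$. From
\[
a\,\Xi_{ijk,l}=H(A_{il}A_{jk}-A_{jl}A_{ik})+O(\sqrt D)
\]
we get $a|\nabla s^2|\le Cs(aq+\sqrt D)$. Define
\[
Z=(a^2g-A^2)\nabla z+A(Hg-A)\nabla z.
\]
Both summands are contractions of $a\Xi$ with $A$, so $|Z|\le Ca^2s$. Using \eqref{trans} and $\diver A^2=A\nabla H+\frac12\nabla a^2$, we compute
\begin{align*}
\diver_\mu(a^2\nabla z)&=\langle\nabla a^2,\nabla z\rangle+a^2,\\
\diver_\mu(A^2\nabla z)&=\tfrac12\langle\nabla a^2,\nabla z\rangle+H\trace A^3,\\
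\diver_\mu(HA\nabla z)&=-\diver_\mu(H\nabla H)=H^2a^2-|A\nabla z|^2.
\end{align*}
Therefore
\[
\diver_\mu Z=a^2s^2+2H\langle\Ric,A\rangle.
\]
The field $s^2Z$ is $C^1$, because it is homogeneous of degree two in $A$ and smooth for $A\ne0$. Multiplying the last identity by $\varphi^2s^2$ and integrating, we find
\[
\int\varphi^2a^2s^4\le C\int|\varphi|as^2\Big(|\varphi|(aq+\sqrt D)+|\nabla\varphi|a\Big).
\]
The first claim follows from the Cauchy--Schwarz inequality.

For the second, contract \eqref{codazzi} with $\hat A_{jk}$ to get $\nabla a=\hat A^2\nabla a+O(\sqrt D)$. Also, $-A\nabla z=\nabla H=\diver A=\hat A\nabla a+O(\sqrt D)$. Hence $\nabla a=-a\hat A^2\nabla z+O(\sqrt D)$, that is,
\begin{equation}\label{nablaA}
A_{jk,i}=-(\hat A^2\nabla z)_iA_{jk}+O(\sqrt D).
\end{equation}
The tensor $A-H\hat A^2$ is a Lipschitz function of $A$ that vanishes in rank one, so it is $O(q)$. Thus
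\[
W_{ijk}:=HA_{jk,i}-H_iA_{jk}=\big((A-H\hat A^2)\nabla z\big)_iA_{jk}+O(\sqrt D)=O(\Theta).
\]
In an orthonormal frame $\{e_j\}$ of $M$, the components of $\nabla G$ are
\begin{align*}
(\nabla_iG)(e_j,e_k)&=(HA_{jk})_{,i}-H_jA_{ik}-H_kA_{ij}=W_{jik}+W_{kij}-W_{ijk},\\
(\nabla_iG)(e_j,\nu)&=H(A^2)_{ij}+H_{ij}-|\nabla z|^2A_{ij}=-A_{ij,k}z_k-|\nabla z|^2A_{ij},\\
(\nabla_iG)(\nu,\nu)&=2A_{ij}H_j-2HH_i=2\Ric_{ij}z_j.
\end{align*}
By \eqref{nablaA}, the second line equals $-s^2A_{ij}+O(\sqrt D)$. So all three lines are $O(\Theta)$.
\end{proof}

The next lemma is a Poincar\'e inequality that loses no power of $R$. Its last step is the Bochner argument of Schoen and Yau \cite{SY}, applied to translators in \cite{IR}.

\begin{lemma}\label{lem:poincare}
Assume $q\not\equiv0$. Let $S$ be a smooth section of a vector bundle over $M$ with a flat metric connection. If $\nabla S\in\GG_2$, there is a parallel section $S_0$ such that $S-S_0\in\GG_2$.
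\end{lemma}

\begin{proof}
Exhaust $M$ by smooth relatively compact domains $\Omega_j$. Let $w_j$ solve $\Delta_\mu w_j=\Delta_\mu S$ on $\Omega_j$ with zero boundary values, and extend it by zero. Put $\rho=e^{-r/R}$ with $R\ge4$, and $T=\|\nabla(\rho w_j)\|$. By \eqref{gap}, $\|\rho w_j\|\le2T$. Testing the equation with $\rho^2w_j$ gives
\[
\Big(1-\frac4{R^2}\Big)T^2\le T^2-\int|\nabla\rho|^2|w_j|^2=\int\langle\nabla S,\nabla(\rho^2w_j)\rangle\le\Big(1+\frac2R\Big)T\,\|\rho\nabla S\|.
\]
Hence $\|\rho w_j\|+\|\rho\nabla w_j\|\le C\|\rho\nabla S\|\le CR$ for all $j$ and all $R\ge4$. A subsequence converges weakly in $H^1_{\mathrm{loc}}$ to a section $w$ with $w,\nabla w\in\GG_2$.

The section $S_0=S-w$ is $\Delta_\mu$-harmonic, and $\omega=\nabla S_0\in\GG_2$. Since the bundle is flat, \eqref{basic} gives $\Delta_\mu\omega=-A^2\omega$. Thus
\[
\langle\omega,L\omega\rangle=a^2|\omega|^2-|A\omega|^2\ge q^2|\omega|^2.
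\]
By Lemma \ref{lem:basic}, $\omega=0$ on the nonempty open set $\{q>0\}$. By unique continuation, $S_0$ is parallel on $M$.
\end{proof}

Our last tool comes from the calibration given by the vertical translates of a grim reaper cylinder.

\begin{lemma}\label{lem:calib}
Let $b\perp\partial_z$ be a parallel unit section of $\psi^*T\Mbar$, and let $y:M\to\RR/2\pi\mathbb Z$ satisfy $\nabla y=b^\top$. Set
\[
N=\cos y\,\partial_z-\sin y\,b,\qquad\delta=|\nu-N|.
\]
For each parallel section $\ee\perp b$, the field $Y_\ee=\frac12\delta^2\ee^\top+\langle\ee,\nu\rangle N^\top$ satisfies
\[
\diver_\mu Y_\ee=\tfrac12\delta^2\langle\ee,\partial_z\rangle.
\]
\end{lemma}

\begin{proof}
For a parallel section $\ee'$, the field $U(\ee')=\langle\ee,\nu\rangle\ee'-\langle\ee',\nu\rangle\ee$ is tangent to $M$, and $\diver U(\ee')=0$ because $A$ is symmetric. Since $\frac12\delta^2=1-\langle N,\nu\rangle$, we have $Y_\ee=\ee^\top+\cos y\,U(\partial_z)-\sin y\,U(b)$. It remains to combine $\diver_\mu\ee^\top=\langle\ee,\partial_z\rangle$ with
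\begin{align*}
\diver_\mu\big(\cos y\,U(\partial_z)\big)&=\cos y\,\langle\ee,\nu\rangle-H\cos y\,\langle\ee,\partial_z\rangle,\\
\diver_\mu\big(\sin y\,U(b)\big)&=\cos y\,\langle\ee,\nu\rangle-\langle b,\nu\rangle\sin y\,\langle\ee,\partial_z\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{AvsPhi} and Proposition \ref{prop:Theta}, we have $a\in\GG_4$ and $\Theta\in\GG_2$.

\step{1}{if $q\equiv0$, then (1) or (2) holds.}
In this case $M$ is flat. By the theorem of Hartman and Nirenberg \cite{HN}, a complete flat hypersurface of $\RR^{m+1}$ is a cylinder over a plane curve, and this applies to the lift of $\psi$. Assume $a\not\equiv0$. On $\{a>0\}$, the function $s$ equals the length $s_0$ of the projection of $\partial_z$ on the rulings. If $s_0>0$, Proposition \ref{prop:Theta} gives $\int_{B_R}a^2\le CR^{-2}\int_{B_{2R}}a^2$. Three iterations and $a\in\GG_4$ force $a\equiv0$, a contradiction. So $s_0=0$. The curve is then a complete translating curve of unit speed which is not a line, that is, the grim reaper.

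\smallskip
From now on we assume $q\not\equiv0$, and we prove (3).

\step{2}{up to a double cover, there is a parallel unit section $b\perp\partial_z$ such that $F=|G-b\otimes b|\in\GG_2$.}
By Proposition \ref{prop:Theta} and Lemma \ref{lem:poincare}, $G-G_0\in\GG_2$ for some parallel $G_0$. Since $|G-\nu\otimes\nu|\le Ca$, the function $|G_0-\nu\otimes\nu|+|H|$ lies in $\GG_4$. By \eqref{inf}, its infimum is zero. The eigenvalues of $G_0$ and the number $|G_0\partial_z|$ are constant, and $\langle\nu,\partial_z\rangle=H$. Thus $G_0$ is an orthogonal projection of rank one with $G_0\partial_z=0$. Its image is a parallel line bundle, which is trivial on $M$ or on a double cover.

\step{3}{there is a function $y$ as in Lemma \ref{lem:calib} for which $\delta\in\GG_4$.}
Let $\beta=\langle b,\nu\rangle$. By the definition of $G$,
\begin{equation}\label{compF}
|HA-b^\top\otimes b^\top|\le F,\qquad|\nabla H-\beta b^\top|\le F,\qquad|1-H^2-\beta^2|\le F.
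\end{equation}
The $1$-form dual to $b^\top$ is closed. Hence $\nabla'=\nabla+\mathrm i\,b^\top$ is a flat metric connection on the trivial complex line bundle. For $n=H+\mathrm i\beta$,
\begin{equation}\label{alpha}
\nabla'n=\alpha_1+\mathrm i\alpha_2,\qquad\alpha_1=\nabla H-\beta b^\top,\qquad\alpha_2=(Hg-A)b^\top.
\end{equation}
From \eqref{compF} and $|b^\top|^2=1-\beta^2$, we get $|\alpha_1|\le F$ and
\[
H\alpha_2=O(F),\qquad\beta\alpha_2=-\Ric\nabla z+O(aF),\qquad(1-H^2-\beta^2)\alpha_2=O(aF).
\]
So $|\alpha_2|\le C(F+\Theta)$ on $\{a\le2\}$. On $\{a>2\}$, we have $|\alpha_2|\le Ca\le Cq$ by \eqref{alarge}. Thus $\nabla'n\in\GG_2$, and Lemma \ref{lem:poincare} gives $n_0$ with $\nabla'n_0=0$ and $n-n_0\in\GG_2$. The modulus of $n_0$ is constant, and it equals $1$ by \eqref{inf} and the last inequality in \eqref{compF}. We can therefore write $n_0=e^{-\mathrm iy}$, with $\nabla y=b^\top$. Setting $J=\nu-H\partial_z-\beta b$, we have
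\[
\delta^2=|n-n_0|^2+|J|^2,\qquad|J|^2\le1-\beta^2=\tfrac12|\nu\otimes\nu-b\otimes b|^2\le C(a^2+F^2).
\]
Hence $\delta\in\GG_4$.

\step{4}{the lift of $\psi$ splits.}
Let $\rho=e^{-r/R}$ with $R\ge4$. Since $|N^\top|\le\delta$, we have $|Y_{\partial_z}|\le\frac12\delta^2+|H|\delta$. By Step 3, we may multiply the identity of Lemma \ref{lem:calib} by $\rho^2$ and integrate by parts:
\[
\frac12\int\rho^2\delta^2\le\frac2R\int\rho^2\Big(\frac12\delta^2+|H|\delta\Big).
\]
Consequently,
\begin{equation}\label{key}
\|\rho J\|\le\|\rho\delta\|\le\frac8R\|\rho H\|.
\end{equation}
As $\|\rho H\|^2=O(R^4)$, we obtain $J\in\GG_2$. Moreover $LJ=0$, since $J$ is the projection of $\nu$ on a parallel subbundle. By Lemma \ref{lem:basic}(ii), $J/v_0$ is parallel, where $v_0$ is any positive solution of $Lv_0=0$.

If $\nu$ took values in a parallel subbundle of rank two, then $A$ would have rank at most one, against $q\not\equiv0$. In particular $J\not\equiv0$. So $J=v\ee$, where $v>0$, $Lv=0$, and $\ee$ is a parallel unit section orthogonal to $\partial_z$ and $b$. The normal of the lift thus lies in the fixed space $\RR^3=\mathrm{span}\{\ee,b,\partial_z\}$. The constant vectors orthogonal to this space are tangent to the lift, which by completeness is a product $\Sigma^2\times\RR^{m-2}$. The surface $\Sigma$ is transverse to $\ee$, and it is not flat because $q\not\equiv0$.

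\step{5}{$E(R)$ is not $o(R^3)$.}
The function $\vartheta=H/v$ solves $\diver_\mu(v^2\nabla\vartheta)=0$. Multiply by $\varphi\arctan\vartheta$, where $\varphi$ is a cut-off function for $B_R\subset B_{2R}$. Using Lemma \ref{lem:basic}(ii) and \eqref{key}, we get
\[
\int_{B_R}\frac{v^2|\nabla\vartheta|^2}{1+\vartheta^2}\le\frac CR\Big(\int_{B_{2R}}v^2\Big)^{1/2}\Big(\int_{B_{2R}}v^2|\nabla\vartheta|^2\Big)^{1/2}\le\frac C{R^2}\|\rho v\|\,\|\rho H\|\le\frac C{R^3}\|\rho H\|^2.
\]
If $E(R)=o(R^3)$, then $\|\rho H\|^2=o(R^3)$ by \eqref{AvsPhi}, and $\vartheta$ is constant. But then $\nu$ takes values in the parallel subbundle spanned by $b$ and $\ee+\vartheta\partial_z$, which we have excluded.
\end{proof}

\section{The pitchfork}\label{sec:pitchfork}

It remains to exhibit a stable translator of cubic growth. We use the following result of Hoffman, Mart\'in and White. We state it for width $\pi$, after reversing the $z$-axis and translating in $y$.

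\begin{theorem}[\cite{HMW}, Thms.\ 10.1 and 12.1]\label{thm:HMW}
There is a translating graph $\Sigma=\{z=u(x,y)\}\subset\RR^3$ over the strip $\{|y|<\pi/2\}$ with the following properties.
\begin{itemize}
\item[(a)] $u$ has boundary values $+\infty$ on $\{y=\pi/2\}\cup\{y=-\pi/2,\ x>0\}$, and $-\infty$ on $\{y=-\pi/2,\ x<0\}$.
\item[(b)] The boundary of $\Sigma$ is the line $\{x=0,\ y=-\pi/2\}$. The rotation by $\pi$ about this line extends $\overline\Sigma$ to a smooth, complete, simply connected translator $\mathcal P$, the pitchfork.
\item[(c)] As $\bar x\to+\infty$, the functions $u(x+\bar x,y)-u(\bar x,0)$ converge to $-\log\cos y$, smoothly on compact sets.
\item[(d)] The upward Gauss map $\nu=(\nu_x,\nu_y,\nu_z)$ is a diffeomorphism of $\Sigma$ onto the quarter sphere $\{\nu_x<0,\ \nu_z>0\}$. In particular $u_x>0$, and $\Sigma$ is not flat.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:pitchfork}
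The pitchfork $\mathcal P$ is stable, and $\int_{B_R}|A|^2\,\di\mu=O(R^3)$.
\end{proposition}

\begin{proof}
The function $v=-\nu_x$ solves $Lv=0$, is positive on $\Sigma$, and is invariant under the rotation in (b). By the maximum principle, $v>0$ on $\mathcal P$, so $\mathcal P$ is stable. It follows that $|A|$ is bounded. Indeed, translators are minimal for the metric $e^z(\di x^2+\di y^2+\di z^2)$, and Schoen's interior curvature estimate for stable minimal surfaces \cite{S} applies after translating any given point to the origin. Consequently, the Harnack and Schauder estimates for $\Delta_\mu$ and $L$ hold on the unit balls of $\mathcal P$ with uniform constants.

We use the notation of the previous section, with $b=\partial_y$ and $n_0=e^{-\mathrm iy}$. Note that
\[
\Delta_\mu x=\Delta_\mu y=0,\quad\Hess y=\beta A,\quad|\nabla y|^2=1-\beta^2=H^2+v^2,\quad\delta^2=|n-n_0|^2+v^2.
\]

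\step{1}{for each $\ep\in(0,1/4]$ and $j\in\mathbb Z$,
\begin{equation}\label{subexp}
\int_{\Sigma\cap\{j\le x\le j+1\}}\big(|A|^2+\cos^2y\big)\le C_\ep e^{2\ep j_+}.
\end{equation}}
Let $\omega=\pi/2-|y|$. By (c) and (d), for each $\tau>0$ we have $z\le\ep x_++C_{\ep,\tau}$ on $\Sigma\cap\{\omega\ge\tau\}$. Consider
\[
\Psi_1=Ke^{-3z/4}(1+e^{\ep x}),\qquad\Psi_2=e^{-z/2}\cosh(x/2),
\]
with $K$ so large that $\Psi_1\ge\pi/2$ on $\Sigma\cap\{y=0\}$. From $\Delta_\mu e^{kx-lz}\le(k^2+l^2-l)e^{kx-lz}$ we get $\Delta_\mu\Psi_1<0$ and $\Delta_\mu\Psi_2\le0$. For $t,\tau>0$, the subset $\{\omega-\Psi_1-t\Psi_2\ge\tau\}$ of $\Sigma$ is compact and does not meet $\{y=0\}$. By the maximum principle it is empty. Hence $\cos y\le\omega\le\Psi_1$ on $\Sigma$.

Next, $|A|(p)\le C\sup_{B_1(p)}|\cos y|$ for each $p\in\mathcal P$. This is clear if the supremum is not small. If it is small, then $y$ is close on $B_1(p)$ to a single zero $y_0$ of the cosine, and the claim follows from the Schauder estimate for $y-y_0$ and from $\Hess y=\beta A$. If $p\in\Sigma$, the ball $B_1(p)$ can leave $\Sigma$ only when it lies in $\{|x|\le2\}$. Using the symmetry of $\mathcal P$, we conclude that
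\[
|A|+\cos y\le C_\ep\min\big\{1,e^{-3z/4+\ep x_+}\big\}\qquad\text{on }\Sigma.
\]
Since $\Sigma$ is a graph of bounded mean curvature, its area in unit cubes is uniformly bounded, by the divergence theorem applied to the vertical extension of $\nu$. Summing over cubes gives \eqref{subexp}.

\step{2}{on $\Sigma\cap\{x\ge2\}$,
\begin{equation}\label{wing}
|\nabla v|\le Cv,\qquad|\nabla H|\le CH,\qquad|A|+\delta\le C\cos y.
\end{equation}}
Unit balls centered in this region lie in $\Sigma$, where $v$, $H$ and $\pi/2\pm y$ are positive. The Harnack and Schauder estimates give the first two bounds, and also $|\nabla y|+|\Hess y|\le C\cos y$. Hence $|A|+H+v\le C\cos y$ and $1-|\beta|\le C\cos^2y$. Near the two sides of the strip, $\beta=-Hu_y$ does not vanish, and by (a) it has the sign of $-y$. Thus $\delta\le C\cos y$.

\smallskip
For $x_0\ge2$ and $R\ge1$, we now let $\varphi=\varphi(x)=\min\{(x-x_0)_+,1\}e^{-x/R}$ on $\Sigma$, and $\varphi=0$ on the rest of $\mathcal P$. By \eqref{subexp} with $\ep<1/R$, and by \eqref{wing}, the function $(\varphi+|\varphi'|)(\delta+\cos y)$ is square integrable. This allows us to use $\varphi$ below as if it had compact support.

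\step{3}{for each $\tau>0$, there are $x_0$ and $C_\tau$ such that
\begin{equation}\label{small}
\|\varphi(n-n_0)\|\le C\tau\|\varphi\delta\|+C_\tau\|\varphi'\delta\|\qquad\text{for all }R\ge1,
\end{equation}
with $C$ independent of $\tau$.}
Let $\theta=v/H=u_x$ and $w=(v-\tau H)_+$. The tangent vector $H\partial_x+v\partial_z$ is orthogonal to $\nabla y$ and has the same length. Since $m=2$, the fields in \eqref{alpha} therefore satisfy
\[
|\alpha_2|=|A(H\partial_x+v\partial_z)|=|H\nabla v-v\nabla H|=H^2|\nabla\theta|,\qquad H\alpha_1+\beta\alpha_2=-v\nabla v.
\]
By \eqref{wing}, $|\alpha_1|\le H|\nabla\theta|+C\theta v$. Where $\theta>2\tau$, we use instead $|\alpha_1|\le C(H+v)\le C_\tau w$. Altogether,
\[
|\nabla'n|\le2H|\nabla\theta|+C\tau v+C_\tau w.
\]
Lemma \ref{lem:basic}(ii), with $v_0=H$, gives $\|\varphi H\nabla\theta\|\le2\|\varphi'v\|$. By (c) and \eqref{wing}, we can choose $x_0$ so that $|A|^2\le1/8$ on $\{x\ge x_0,\ \theta>\tau\}$. Testing $L(v-\tau H)=0$ with $\varphi^2w$ and using \eqref{gap}, we get
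\[
\tfrac14\|\varphi w\|^2\le\|\nabla(\varphi w)\|^2\le\|\varphi'w\|^2+\tfrac18\|\varphi w\|^2,
\]
so that $\|\varphi w\|^2\le8\|\varphi'v\|^2$. Finally, \eqref{gap} and $\nabla'n_0=0$ give $\|\varphi(n-n_0)\|\le2\|\varphi\nabla'n\|+2\|\varphi'\delta\|$. Since $v\le\delta$, this proves \eqref{small}.

\step{4}{conclusion.}
By Lemma \ref{lem:calib}, $\diver_\mu Y_{\partial_x}=0$. Hence $\int_\Sigma\zeta'(x)\langle Y_{\partial_x},\nabla x\rangle=0$ for each $\zeta\in C_c^\infty(2,\infty)$. In other words, on $(2,\infty)$ the push-forward by $x$ of $\langle Y_{\partial_x},\nabla x\rangle\,\di\mu$ is a constant multiple of Lebesgue measure. A direct computation gives
\[
2\langle Y_{\partial_x},\nabla x\rangle=\delta^2-2v^2=2|n-n_0|^2-\delta^2.
\]
Therefore
\[
\|\varphi\delta\|^2\le2\|\varphi(n-n_0)\|^2+CR.
\]
We insert \eqref{small} with a fixed small $\tau$, and note that $\|\varphi'\delta\|^2\le C+R^{-2}\|\varphi\delta\|^2$. For large $R$, we obtain
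\[
\|\varphi v\|^2\le\|\varphi\delta\|^2\le CR.
\]
Next, $|\nabla x|^2=1-v^2$ and $|\diver_\mu(\cos^2y\,\nabla x)|\le2v\cos y$. Multiplying the latter divergence by $\varphi^2$ and integrating by parts, we find
\[
\frac2R\|\varphi\cos y\|^2\le C+\frac2R\|\varphi v\|^2+2\|\varphi v\|\,\|\varphi\cos y\|.
\]
It follows that $\|\varphi\cos y\|^2\le CR^3$. By \eqref{wing}, and by \eqref{subexp} on the region $\{x\le x_0+1\}$, we conclude that $\int_{\Sigma\cap\{|x|\le R\}}|A|^2\le CR^3$. The proposition follows from the symmetry of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The alternative follows from Theorem \ref{thmB} if $h$ is not constant, and from Theorem \ref{thmC} otherwise. In case (1), $X$ is tangent to $\psi$ by the soliton equation.

For the last claim, let $\mathbb T^{m-2}$ be a flat torus. Then $\mathcal P\times\mathbb T^{m-2}$ is a complete translator in the complete flat manifold $\RR\times(\RR^2\times\mathbb T^{m-2})$. It is stable, since $v$ is a positive Jacobi function on it, and $E(R)=O(R^3)$ by Proposition \ref{prop:pitchfork}. It is not flat, so it satisfies neither (1) nor (2).
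\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
We have to exclude case (3) of Theorem \ref{thmC}. In $\RR^{m+1}$, the sections $b$ and $\ee$ in its proof are constant vectors. So, up to a finite cover, $M$ itself splits as $\Sigma\times\RR^{m-2}$, where $\Sigma$ is a complete non-flat translator of $\RR^3$. The surface $\Sigma$ is stable because $v>0$. By \eqref{AvsPhi},
\[
R^{m-2}\int_{B_R^\Sigma}|A|^2\le CE(2R+2).
\]
Under each of the three assumptions, $\int_{B_R^\Sigma}|A|^2=o(R^3)$. This contradicts Theorem \ref{thmC} applied to $\Sigma$. Finally, $\mathcal P\times\RR^{m-2}$ is stable and has $E(R)=O(R^{m+1})$, which gives the optimality for $m=2,3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdeLR} L.J. Al\'ias, J.H. de Lira and M. Rigoli, \emph{Mean curvature flow solitons in the presence of conformal vector fields}, J. Geom. Anal. \textbf{30} (2020); arXiv:1707.07132.

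\bibitem{dCP} M. do Carmo and C.K. Peng, \emph{Stable complete minimal hypersurfaces}, Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, Beijing, 1982.

\bibitem{CMR} G. Colombo, L. Mari and M. Rigoli, \emph{Remarks on mean curvature flow solitons in warped products}, Discrete Contin. Dyn. Syst. Ser. S \textbf{13} (2020); arXiv:1811.10968.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{G} Q. Guang, \emph{Volume growth, entropy and stability for translating solitons}, Comm. Anal. Geom. \textbf{27} (2019); arXiv:1612.05312.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

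\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Scherk-like translators for mean curvature flow}, J. Differential Geom. \textbf{122} (2022); arXiv:1903.04617.

\bibitem{IR} D. Impera and M. Rimoldi, \emph{Rigidity results and topology at infinity of translating solitons of the mean curvature flow}, Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{PRS} S. Pigola, M. Rigoli and A.G. Setti, \emph{Vanishing and finiteness results in geometric analysis}, Progress in Mathematics 266, Birkh\"auser, Basel, 2008.

\bibitem{S} R. Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 111--126.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature}, Comment. Math. Helv. \textbf{51} (1976), 333--341.

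\bibitem{TZ} D. Tasayco and D. Zhou, \emph{Uniqueness of grim hyperplanes for mean curvature flows}, Arch. Math. \textbf{109} (2017); arXiv:1609.09046.

\end{thebibliography}

\end{document}
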